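# Properly maximal claims are dense: a short proof without randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka and Berkaoui proved that, in a discrete-time market with proportional transaction costs, every maximal claim is an almost sure limit of properly maximal claims of a randomized extension of the market. We give a short proof. The approximants are the optimal hedges of the claim for exponential utility, as risk aversion tends to infinity. The proof also shows that no randomization is needed, and that the trading cones may be replaced by convex sets.

## 1. Setting and results

Fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,P)$. Let $L^0=L^0(\mathcal F_T;\mathbb R^d)$, with the topology of convergence in probability, and let $L^0_+$ be its nonnegative cone. Inequalities, minima, exponentials, and positive and negative parts of vectors are taken coordinatewise. We write $\mathbf 1=(1,\dots,1)$.

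The trades available at time $t$ form a set $K_t\subset L^0(\mathcal F_t;\mathbb R^d)$. The set of attainable claims is
$$\mathcal A=K_0+\dots+K_T .$$
Write $\operatorname{cone}(S)=\{\lambda s:\lambda\ge0,\ s\in S\}$. As in [JB], a claim $\theta\in\mathcal A$ is

- *maximal* if $(\mathcal A-\theta)\cap L^0_+=\{0\}$;
- *properly maximal* if $\overline{\operatorname{cone}(\mathcal A-\theta)}\cap L^0_+=\{0\}$, where the closure is taken in $L^0$.

A maximal claim need not be properly maximal [JB, Section 3].

### What was known

Jacka and Berkaoui work under the following hypothesis, their Assumption 2.8.

> **(A)** Each $K_t$ is finitely generated. That is, it consists of the sums $\sum_j\alpha_j\Pi_t^j$ with $\mathcal F_t$-measurable $\alpha_j\ge0$, for a fixed finite family of $\mathcal F_t$-measurable vectors $\Pi_t^j$. Moreover, null strategies are trivial: if $\xi_t\in K_t$ and $\sum_t\xi_t=0$, then every $\xi_t=0$.

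They randomize the market by passing to $\Omega\times\mathbb N^T$. The new coordinates are independent of each other and of $\mathcal F$, each takes the value $k\ge1$ with probability $2^{-k}$, and the $t$-th is revealed at time $t$. The cone $\tilde K_t$ has the same generators as $K_t$, with coefficients measurable for the enlarged $\sigma$-field at time $t$. Put $\tilde{\mathcal A}=\tilde K_0+\dots+\tilde K_T$.

**Theorem JB** ([JB, Theorem 4.11 and Section 5]). *Assume (A). If $\theta$ is maximal in $\mathcal A$, or in $\tilde{\mathcal A}$, then $\theta$ is the almost sure limit of a sequence of properly maximal claims of $\tilde{\mathcal A}$.*

The proof in [JB] is the only one I know of. It has four stages.

1. Construct a "special decomposition" of $\theta$, using random closed cones and measurable selections.
2. Truncate this decomposition, and prove by backward induction that a family of auxiliary cones is closed and arbitrage-free.
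3. Randomize in order to obtain suitable truncation events.
4. Rework the construction modulo lineality spaces when $\mathcal A$ contains a line.

In the original market, [JB, Theorem 6.1] obtains density only by assuming that suitable truncation events exist. The authors note that they cannot construct these in general.

Density theorems of this kind go back to Arrow, Barankin and Blackwell [ABB], who treated compact convex subsets of $\mathbb R^n$. The closest result in $L^0$ is due to Kardaras [K]. It says that numéraires are dense among the maximal elements of a convex, bounded, max-closed set of nonnegative random variables containing a strictly positive element. It concerns a different notion of support and does not give proper maximality (see Remark 2).

### What is new

We use only two hypotheses.

> **(H1)** Each $K_t$ is convex, and $1_B\eta+1_{B^c}\xi\in K_t$ whenever $\xi,\eta\in K_t$ and $B\in\mathcal F_t$.
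>
> **(H2)** $\mathcal A-L^0_+$ is closed in $L^0$.

In [JB] assets may be discarded, so $\mathcal A-L^0_+=\mathcal A$. Thus (H2) is just the closedness of $\mathcal A$, which is recorded in their standing assumption.

**Theorem 1.** *Assume (H1) and (H2). Every maximal claim $\theta\in\mathcal A$ is the almost sure limit of a sequence of properly maximal claims of $\mathcal A$.*

No integrability of $\theta$ is required, $\mathcal F_0$ need not be trivial, and $\mathcal A$ may contain lines.

Section 2 proves Theorem 1 by solving one minimization problem, with none of the four stages above. Its tools are Fatou's lemma, dominated convergence, basic Hilbert space facts, regular conditional distributions, and separation in $\mathbb R^N$. It uses no result from [JB] and no theorem of arbitrage theory. Section 3 deduces Theorem JB.

Several ideas have precedents. Obtaining prices from the marginal utility of an optimal position is classical; Rogers [R] used it to prove the fundamental theorem of asset pricing. Large risk aversion under transaction costs is studied in [BKT]. Maximal elements are approximated by solutions of concave maximization problems in [K]. For cones, Lemma 2 below is essentially one implication of [JB, Theorem 2.9], which rests on the fundamental theorem in [JBW]. We prove it directly.

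## 2. Proof of Theorem 1

Call $X\in\mathcal A$ *supported* if it has a decomposition $X=\xi_0+\dots+\xi_T$, with $\xi_t\in K_t$, for which there is a martingale $(Z_t)_{t=0}^T$ with values in $(0,\infty)^d$ satisfying
$$Z_t\cdot(\eta-\xi_t)\le0\quad\text{a.s.,}\qquad\text{for all $t$ and all }\eta\in K_t. \tag{1}$$
We show that supported claims are properly maximal, and then that they approximate every maximal claim.

### 2.1 Supported claims are properly maximal

We use a classical fact (see, for example, [P]).

> *If a probability measure on $\mathbb R^N$ has finite mean $b$ and is carried by a convex Borel set $D$, not necessarily closed, then $b\in D$.*

To see this, translate so that $b=0$, and suppose $0\notin D$. Some nonzero linear form $\ell$ is nonnegative on $D$. Since $\ell$ has mean zero, the measure is carried by $D\cap\ker\ell$. Induction on $N$, the case $N=0$ being trivial, gives $0\in D$, a contradiction.

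**Lemma 2.** *Every supported claim is properly maximal.*

*Proof.* Let $X$, $\xi_t$ and $Z$ be as in (1), and let $V\ge0$ belong to $\overline{\operatorname{cone}(\mathcal A-X)}$. There are constants $\lambda_k\ge0$ and trades $\eta_s^k\in K_s$ such that the adapted processes
$$V_t^k=\lambda_k\sum_{s\le t}(\eta_s^k-\xi_s),\qquad V^k_{-1}=0,$$
satisfy $V_T^k\to V$ a.s. By (1),
$$Z_t\cdot V_t^k\le Z_t\cdot V_{t-1}^k. \tag{2}$$
Put $M_t=E[\min(Z_T\cdot V,1)\mid\mathcal F_t]$. We claim that
$$M_t\le\liminf_k Z_t\cdot V_t^k\quad\text{a.s.},\qquad 0\le t\le T. \tag{3}$$

This is clear for $t=T$. Suppose it holds for some $t\ge1$. By (2), the vector $(Z_t,M_t)(\omega)$ lies a.s. in
$$D(\omega)=\bigl\{(z,y)\in\mathbb R^d\times\mathbb R:\ y\le\liminf_k z\cdot V_{t-1}^k(\omega)\bigr\}.$$
Each $D(\omega)$ is convex, and the graph of $D$ is $\mathcal F_{t-1}\otimes\mathcal B(\mathbb R^{d+1})$-measurable. So, for almost every $\omega$, the regular conditional law of $(Z_t,M_t)$ given $\mathcal F_{t-1}$ is carried by $D(\omega)$. Its mean $(Z_{t-1},M_{t-1})(\omega)$ therefore lies in $D(\omega)$. This is (3) for $t-1$.

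At $t=0$, (2) and (3) give $M_0\le0$. Hence $E[\min(Z_T\cdot V,1)]\le0$. Since $V\ge0$ and all coordinates of $Z_T$ are strictly positive, $V=0$. ∎

### 2.2 Supported claims approximate maximal claims

Let $\theta$ be maximal, and put $C=\mathcal A-\theta-L^0_+$. By (H1), (H2) and maximality,
$$C\text{ is closed and convex},\qquad C-L^0_+\subset C,\qquad C\cap L^0_+=\{0\}. \tag{4}$$
For $n\ge1$ and $Y\in L^0$ define
$$F_n(Y)=E\sum_{i=1}^d e^{-nY^i}\in(0,\infty].$$

**Step 1. There is $\theta_n\in\mathcal A$ such that $\theta_n-\theta$ minimizes $F_n$ on $C$.**

Let $a=\inf_CF_n$, so that $0\le a\le F_n(0)=d$. Choose $Y_k\in C$ with $F_n(Y_k)$ finite and tending to $a$. Since $C$ is convex,
$$
\begin{aligned}
E\bigl|e^{-nY_k/2}-e^{-nY_l/2}\bigr|^2
&=F_n(Y_k)+F_n(Y_l)-2F_n\Bigl(\frac{Y_k+Y_l}2\Bigr)\\
&\le F_n(Y_k)+F_n(Y_l)-2a\longrightarrow0
\end{aligned}
$$
as $k,l\to\infty$. So $e^{-nY_k/2}$ converges in $L^2$. Along a subsequence, therefore, $Y_k\to Y$ a.s., where $Y$ takes values in $(-\infty,+\infty]^d$.

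For $0<\varepsilon\le1$, (4) gives $(\varepsilon Y_k)\wedge\mathbf 1\in C$. Letting $k\to\infty$ and then $\varepsilon\downarrow0$ shows that the vector $(1_{\{Y^i=+\infty\}})_{i\le d}$ lies in $C$. It is nonnegative, so it is zero.

Thus $Y$ is finite and belongs to $C$. By Fatou's lemma, $F_n(Y)=a$. Choose $\theta_n\in\mathcal A$ with $Y\le\theta_n-\theta$. Since $F_n$ is decreasing, $\theta_n-\theta$ is also a minimizer. In particular,
$$F_n(\theta_n-\theta)\le d. \tag{5}$$

**Step 2. The claim $\theta_n$ is supported.**

Take any decomposition $\theta_n=\sum_t\xi_t$ with $\xi_t\in K_t$, and put
$$Z_T=e^{-n(\theta_n-\theta)},\qquad Z_t=E[Z_T\mid\mathcal F_t].$$
Here $Z_T$ is integrable by (5). Fix $t$, $\eta\in K_t$ and $r>0$. Set
$$B=\{Z_t\cdot(\eta-\xi_t)>0,\ |\eta-\xi_t|\le r\}\in\mathcal F_t,\qquad h=1_B(\eta-\xi_t).$$
For $0\le s\le1$, (H1) gives $\xi_t+sh\in K_t$, so $\theta_n-\theta+sh\in C$. Since $h$ is bounded, we may differentiate under the expectation. Minimality gives
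$$0\le\frac{d}{ds}F_n(\theta_n-\theta+sh)\Big|_{s=0+}=-nE[Z_T\cdot h]=-nE[Z_t\cdot h].$$
But $Z_t\cdot h$ is strictly positive on $B$ and zero elsewhere. So $P(B)=0$, and letting $r\to\infty$ proves (1).

**Step 3. The claims $\theta_n$ converge to $\theta$ in probability.**

Let $U_n=(\theta_n-\theta)\wedge\mathbf 1\in C$. From (5) and the inequality $e^{-nx}\ge n^2(x^-)^2/2$, we get
$$E|U_n^-|^2\le 2d/n^2 .$$
Since also $U_n^+\le\mathbf 1$, the sequence $(U_n)$ is bounded in $L^2$.

The set $C\cap L^2$ is convex and norm closed, hence weakly closed. So every weak subsequential limit of $(U_n)$ lies in $C$. Such a limit is nonnegative, because $U_n^-\to0$ in $L^2$. By (4) it is zero.

Hence $U_n\to0$ weakly in $L^2$, and
$$E[U_n^+]=E[U_n]+E[U_n^-]\longrightarrow0 .$$
Thus $U_n\to0$ in $L^1$, and so $\theta_n\to\theta$ in probability.

A subsequence of $(\theta_n)$ converges to $\theta$ almost surely. Its terms are properly maximal by Step 2 and Lemma 2. This proves Theorem 1. ∎

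## 3. Deduction of Theorem JB

We first check that Theorem 1 applies to any market that satisfies (A) and has a maximal claim $\theta$. Hypothesis (H1) is immediate.

For (H2), we use the standard fact that (A) makes the sum of the trading cones closed [S, KRS]. The usual proof is included in the Appendix. Since $\theta+\mathcal A\subset\mathcal A$, maximality gives $\mathcal A\cap L^0_+=\{0\}$. Therefore (A) still holds after appending the cone $K_{T+1}=-L^0_+$, with $\mathcal F_{T+1}=\mathcal F_T$. So $\mathcal A-L^0_+$ is closed.

*Suppose $\theta$ is maximal in $\mathcal A$.* Section 2.2 gives supported claims of $\mathcal A$ that converge a.s. to $\theta$. Let $\sum_t\xi_t$ be one of them, with martingale $Z$. Taking $\eta=\xi_t+\Pi_t^j$ and $\eta=0$ in (1) gives
$$Z_t\cdot\Pi_t^j\le0\le Z_t\cdot\xi_t .$$
Hence (1) holds for every $\eta\in\tilde K_t$. By independence, $Z$ is still a martingale in the enlarged filtration. By Lemma 2, the same claims are properly maximal in $\tilde{\mathcal A}$.

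*Suppose $\theta$ is maximal in $\tilde{\mathcal A}$.* The set $\mathbb N^T$ is countable and each of its points has positive mass. Fixing such a point turns a null strategy of the randomized market into a null strategy of the original one, which must vanish. So the randomized market satisfies (A), and Theorem 1 applies to it. ∎

## 4. Remarks

These remarks are not used above.

**Remark 1 (pricing).** Under (A), the approximants can be produced together with a consistent price process that prices them at zero.

Run Section 2.2 under the equivalent probability with density $w=ce^{-|\theta|^2}$. By Bayes' rule, the $P$-martingale with $Z_T=we^{-n(\theta_n-\theta)}$ satisfies (1). Since $K_t$ is a cone, this says that $Z_t\cdot\eta\le0$ for all $\eta\in K_t$ and that $Z_t\cdot\xi_t=0$. So $Z$ is a consistent price process, and $Z_t\cdot(\xi_0+\dots+\xi_t)$ is a martingale transform starting at $0$. Its terminal value
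$$Z_T\cdot\theta_n=\sum_i \bigl(we^{n\theta^i}\bigr)\bigl(\theta_n^ie^{-n\theta_n^i}\bigr)$$
is bounded above. A finite-horizon martingale transform that starts at $0$ and has terminal value bounded above is a martingale [JS]. Hence $E[Z_T\cdot\theta_n]=0$.

**Remark 2 (the trading structure is needed).** Theorem 1 fails for general closed convex subsets of $L^0$ that are stable under subtracting $L^0_+$. On $[0,1]$ with Lebesgue measure, take $d=1$ and $S=\{X:E[X^+]\le1\}$. Its maximal elements are the $\theta\ge0$ with $E\theta=1$.

Given such a $\theta$, choose $B_k\subset\{\theta>0\}$ with $0<P(B_k)\to0$, and put $a_k=E[\theta1_{B_k}]$. Then $X_k=\theta1_{B_k^c}+a_k$ lies in $S$, and $(X_k-\theta)/a_k\to1$ in probability. So $S$ has no properly maximal element.

**Remark 3 (the approximants).** Those of [JB] are truncations of one strategy in the randomized market, so they also converge in $L^p$ when that strategy is in $L^p$ [JB, Remark 4.12]. Ours lie in the original market and need not be truncations. We assert for them only the almost sure convergence stated in the theorem.

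## Appendix: (A) implies that $K_0+\dots+K_T$ is closed

This is the standard argument of [S, KRS]. It uses the random subsequence lemma [KS]: if $\xi_k\in L^0(\mathcal G;\mathbb R^d)$ and $\liminf_k|\xi_k|<\infty$ a.s., then there are $\mathcal G$-measurable indices $\tau_1<\tau_2<\cdots$ such that $\xi_{\tau_k}$ converges a.s.

The cone $K_t$ consists of all $\mathcal F_t$-measurable vectors lying a.s. in the closed cone generated by the $\Pi_t^j(\omega)$. Indeed, by Carathéodory's theorem, one obtains measurable coefficients by using the first linearly independent subfamily whose cone contains the vector. Hence $K_t$ is closed.

Suppose inductively that $S=K_{t+1}+\dots+K_T$ is closed. Let $\xi_k+Y_k\to X$ a.s., with $\xi_k\in K_t$ and $Y_k\in S$. Both cones are stable under nonnegative $\mathcal F_t$-measurable multipliers and under evaluating a sequence at an $\mathcal F_t$-measurable index.

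Let $G=\{|\xi_k|\to\infty\}$. Multiply by $1_G/(1+|\xi_k|)$ and pass to a random subsequence. In the limit we obtain $\zeta\in K_t$ with $|\zeta|=1_G$ and $-\zeta\in S$. Null strategies are trivial, so $P(G)=0$.

A random subsequence of $(\xi_k)$ therefore converges to some $\xi\in K_t$, and then $X-\xi\in S$. So $K_t+S$ is closed. ∎
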